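\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gc}{[\![}
\newcommand{\dc}{]\!]}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\wom}{w_\circ^m}
\newcommand{\wop}{w_\circ^p}
\newcommand{\woN}{w_\circ^N}
\newcommand{\onem}{\gc 1,m\dc}
\newcommand{\onep}{\gc 1,p\dc}
\newcommand{\oneN}{\gc 1,N\dc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\title{Totally nonnegative cells and linear dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goodearl, Launois and Lenagan which
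lists, in terms of restricted permutations, the possible families of vanishing
minors of a totally nonnegative matrix. The proof uses only elementary linear
algebra and counting. A pigeonhole argument shows that the permutation of a
totally nonnegative matrix determines its vanishing minors, and an induction on
the size of the matrix shows that every restricted permutation occurs. The
correspondence between totally nonnegative cells and torus orbits of symplectic
leaves is obtained as a consequence.
\end{abstract}

\section*{Introduction.}

This paper concerns the zero patterns of the minors of real $m\times p$ matrices
that are \emph{totally nonnegative} (\emph{tnn}), meaning that no minor is
negative. The tnn matrices whose set of vanishing minors is a given family
$\mathcal{F}$ form the \emph{cell} $S_{\mathcal{F}}$ of Postnikov \cite{Pos},
and $\mathcal{F}$ is called \emph{admissible} when
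$S_{\mathcal{F}}\neq\emptyset$. Goodearl, Launois and Lenagan attached an
explicit family $\mc(w)$ to each restricted permutation $w\in S_{m+p}$, and
proved that these are all the admissible families \cite[Theorem 6.2]{GLL}. Our
aim is to prove their theorem from first principles; it appears below as
Theorem \ref{main}.

The proof in \cite{GLL} passes through Poisson geometry. It starts from the
classification of torus orbits of symplectic leaves by Brown, Goodearl and
Yakimov \cite{BGY}, follows minors and Poisson brackets through the restoration
algorithm, and ends by comparing the numbers of cells, Cauchon diagrams,
invariant Poisson primes and restricted permutations.

A more combinatorial route is available in the Grassmannian. Postnikov
\cite{Pos} indexed the cells there by decorated permutations, and Oh \cite{Oh}
showed, using disjoint paths in Postnikov's networks, that the nonzero Pl\"ucker
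coordinates on a cell are those allowed by the ranks of cyclic intervals of
columns. Lam \cite{Lam} gives other proofs of both results, in a development
based on adding and removing bridges in planar networks. Another way to reach
the cyclic interval conditions, through the facets of matroid polytopes, is due
to Ardila, Rinc\'on and Williams \cite{ARW}. See \cite{CF} for the passage
between this language and restricted permutations, and \cite{Pin} for earlier
results on zero minors under a nondegeneracy hypothesis.

The proof given here needs no networks, polytopes or Poisson structure, and it
neither parametrises nor counts the cells. Positivity is used in just two
lemmas. Lemma \ref{interval} accounts for each vanishing minor by a cyclic
interval of small rank; the interval is found in one step, by the pigeonhole
principle. Since this applies to every tnn matrix directly, we never have to
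show that an elimination procedure preserves total nonnegativity, which is a
substantial step in both \cite{GLL} and \cite{Lam}. It then suffices to exhibit
one tnn matrix for each permutation, and Lemma \ref{exist} does so by taking
partial sums of columns. What remains is to recognise the definition of $\mc(w)$
as a list of rank inequalities, and this is done in Section \ref{sec:four}.
The only result quoted from the literature is the description of the orbits of
leaves in \cite{BGY}. It is used after the main theorem, in Section
\ref{sec:leaves}, to recover \cite[Theorems 2.11 and 7.1]{GLL}.

The statements of the two lemmas are forms of the results of Oh and of
Postnikov; our contribution lies in their short proofs, and several of the ideas
in them have earlier sources. The permutation of a matrix in Section
\ref{sec:perm} is Postnikov's, in the form used by Knutson, Lam and Speyer
\cite{KLS}. The comparison of signs in Lemma \ref{interval} is the one behind da
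Silva's theorem that disjoint circuits and cocircuits do not cross (see
\cite[Theorem 5.2]{ARW}), and the use of gaps is close to the arguments of
\cite{ARW} and to Bonin's characterisation of positroids \cite{Bon}. The column
operations in Lemma \ref{exist} are bridges in the sense of \cite{Lam}, and
reverse the steps of Whitney's reduction \cite{Whi}. Lemma \ref{transversal} is
an easy case of the common transversal theorem of Ford and Fulkerson \cite{FF}.
\medskip

The following notation is in force throughout.
\begin{itemize}
\item $N:=m+p$ and $\gc a,b\dc:=\{i\in\bbZ\mid a\le i\le b\}$. For
$A\subseteq\bbZ$, we put $A_{\le a}:=\{i\in A\mid i\le a\}$.
\item For finite sets $A,B\subseteq \bbZ$, the relation $A\le B$ means that
$|A|=|B|$ and that, for each $k$, the $k$th smallest element of $A$ is at most
the $k$th smallest element of $B$. Equivalently, $|A|=|B|$ and
$|A_{\le c}|\ge|B_{\le c}|$ for all $c$.
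\item $w_\circ^k\in S_k$ is the permutation $i\mapsto k+1-i$. It reverses the
order $\le$ on subsets of $\gc 1,k\dc$.
\item $[I|\Lambda]$ is the minor with rows $I\subseteq\onem$ and columns
$\Lambda\subseteq\onep$, where $|I|=|\Lambda|$. The empty minor equals $1$.
\item Angle brackets denote linear span; the span of no vectors is zero.
\end{itemize}

\section{Restricted permutations.}\label{sec:perm}

\subsection{The families $\mc(w)$.}

The \emph{restricted permutations} are the elements of
\[
\Sc:=\{w\in S_N\mid -p\le w(j)-j\le m\text{ for all }j\}.
\]

\begin{defi}[{\cite[Definition 2.6]{GLL}}]\label{defM}
Let $w\in\Sc$. A minor $[I|\Lambda]$ belongs to $\mc(w)$ when one or more of the
following hold.
\begin{enumerate}
\item No set $L\subseteq\onep\cap w^{-1}\onem$ satisfies both $L\le\Lambda$ and
$I\le\wom w(L)$.
\item No set $L\subseteq\onem\cap\woN w^{-1}\gc m+1,N\dc$ satisfies both
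$L\le I$ and $m+\Lambda\le w\woN(L)$.
\item $|\Lambda\cap\gc r,s\dc|>|\gc r,s\dc\setminus w^{-1}\gc m+r,m+s\dc|$ for
some $1\le r\le s\le p$.
\item $|I\cap\gc r,s\dc|>|\woN\gc r,s\dc\setminus w^{-1}\wom\gc r,s\dc|$ for
some $1\le r\le s\le m$.
\end{enumerate}
\end{defi}

\subsection{The permutation of a matrix.}

Let $X$ be an $m\times p$ matrix over a field $K$, with columns $x_1,\dots,x_p$,
and let $e_1,\dots,e_m$ be the standard basis of $K^m$. The \emph{list} of $X$
is the sequence
\[
(v_1,\dots,v_{N+m}):=(e_m,\dots,e_1,\ x_1,\dots,x_p,\ e_m,\dots,e_1).
\]
We call $1,\dots,N+m$ the \emph{positions}, and write
$V_T:=\langle v_a\mid a\in T\rangle$ for a set $T$ of positions.

An $m\times p$ \emph{arc diagram} is a bijection $f$ from the first $N$
positions to the last $N$ positions such that $a\le f(a)\le a+N$ for all $a$.
Its \emph{arcs} are the pairs $(a,f(a))$. The upper bound on $f(a)$ matters only
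for $a\le m$: it says that the arc leaving the first copy of $e_i$ does not go
beyond the second copy. The formula
\[
f(w(j))=m+j\qquad(j\in\oneN)
\]
matches arc diagrams $f$ bijectively with permutations $w\in\Sc$. For an
interval $T$ of positions, let $\rho_w(T)$ be $|T|$ minus the number of arcs
inside $T$, that is,
\begin{equation}\label{rho}
\rho_w(T):=|T|-|\{j\in\oneN\mid w(j)\in T,\ m+j\in T\}|.
\end{equation}

\begin{lem}\label{perm}
For $a\in\oneN$, let $f_X(a)$ be the least $c\ge a$ such that
$v_a\in\langle v_{a+1},\dots,v_c\rangle$. Then $f_X$ is an arc diagram. If
$w_X\in\Sc$ is the corresponding permutation, then $\dim V_T=\rho_{w_X}(T)$ for
every interval $T$ of positions.
\end{lem}

\begin{proof}
The list begins and ends with the same basis, so $f_X(a)$ exists and
$m<f_X(a)\le a+N$. Suppose that $a<b$ and $f_X(a)=f_X(b)=c$. Some linear
relation among $v_b,\dots,v_c$ involves $v_b$, and it involves $v_c$ by the
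minimality of $f_X(b)$. Hence $v_c\in\langle v_b,\dots,v_{c-1}\rangle$, so that
$v_a\in\langle v_{a+1},\dots,v_{c-1}\rangle$, a contradiction. Thus $f_X$ is
injective, and so is an arc diagram. Now adjoin the vectors of $T$ one at a time
from right to left. The dimension fails to grow at $v_a$ exactly when an arc
starts at $a$ and ends in $T$.
\end{proof}

\section{Two lemmas on total nonnegativity.}

\subsection{Why a minor vanishes.}

Place $1,\dots,N$ in order around a circle. A \emph{cyclic interval} is a set of
consecutive points of this circle.

\begin{lem}\label{interval}
Let $u_1,\dots,u_N$ span $\bbR^m$. For each $m$-element set $B\subseteq\oneN$,
let $\Delta_B$ be the determinant of the vectors $u_b$, $b\in B$, taken in
increasing order of $b$, and assume that $\Delta_B\ge0$. If $\Delta_J=0$, then
some cyclic interval $T$ satisfies
\[
\dim\langle u_a\mid a\in T\rangle<|J\cap T|.
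\]
\end{lem}

\begin{proof}
Let $C\subseteq J$ index a minimal dependent family, with span $U$, and let
$D\subseteq\oneN\setminus C$ index a basis of $\bbR^m/U$. Then
$|D|=m-|C|+1>|J\setminus C|$. Removing $C$ breaks the circle into cyclic
intervals, which we call gaps. By the pigeonhole principle, some gap $G$ has
\[
|D\cap G|>|J\cap G|.
\]
We show that $T:=\oneN\setminus G$ is as required.

Let $a\in T$ and $d\in D\cap G$, and let $\lambda$ be the coefficient of $u_d$
when $u_a$ is expanded, modulo $U$, in the basis indexed by $D$. We claim that
$\lambda=0$. This is clear if $a\in C\cup D$, so suppose that $a\notin C\cup D$.
For every $c\in C$, the set $B:=(C\setminus\{c\})\cup D$ indexes a basis of
$\bbR^m$. Thus $\Delta_B>0$, and
\[
0\le\Delta_{(B\setminus\{d\})\cup\{a\}}=(-1)^k\lambda\,\Delta_B,
\]
where $k$ is the number of elements of $B$ strictly between the integers $a$ and
$d$. As $a$ and $d$ lie in different gaps, $C$ has an element between them and
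an element not between them. These two choices of $c$ give values of $k$ that
differ by one, and so $\lambda=0$.

We have found $|D\cap G|$ independent linear forms that vanish on all $u_a$ with
$a\in T$. The span of these vectors therefore has dimension at most
$m-|D\cap G|<m-|J\cap G|=|J\cap T|$.
\end{proof}

\subsection{A matrix for each permutation.}

A tnn matrix $Y$ remains tnn if we insert a zero column, delete a column, add a
column to an adjacent column, or pass to
$\left[\begin{smallmatrix}Y&0\\0&1\end{smallmatrix}\right]$. Indeed, each new
minor is zero, an old minor, or the sum of two old minors.

\begin{lem}\label{exist}
Every arc diagram $f$ equals $f_X$ for some tnn matrix $X$.
\end{lem}

\begin{proof}
It is enough to find a tnn matrix $X$ whose list satisfies
\begin{equation}\label{span}
v_a\in\langle v_{a+1},\dots,v_{f(a)}\rangle\qquad\text{for all }a\in\oneN.
\end{equation}
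For then $f_X(a)\le f(a)$ for all $a$, and equality holds because $f_X$ and $f$
are bijections onto the same set. We use induction on $N$, allowing $m$ or $p$
to be zero. If $m=0$, all vectors are zero and there is nothing to prove, so let
$m\ge1$. When positions are erased below, the others keep their old numbers.
\medskip

\noindent$\bullet$ Suppose that $f(c)=c$ for some $c$. Then $m<c\le N$, so $c$
is the position of a column. Erasing $c$ and its arc leaves an $m\times(p-1)$
arc diagram. Take a matrix for that diagram and insert a zero column in
position $c$.
\medskip

\noindent$\bullet$ Suppose that $f(a)>a$ for all $a$. Put $k:=f(1)$, so that
$m<k\le N+1$. Erase the two positions $1$ and $N+1$ of $e_m$, and for
$a\in\gc2,N\dc$ set
\[
g(a):=\begin{cases}f(a)-1&\text{if }k<f(a)\le N+1,\\
f(a)&\text{otherwise.}\end{cases}
\]
This is a bijection onto $\gc m+1,N+m\dc\setminus\{N+1\}$ with
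$a\le g(a)\le f(a)$, so it is an $(m-1)\times p$ arc diagram on the remaining
positions. Let $Y$ be a tnn matrix satisfying \eqref{span} for $g$, and regard
its list $(u_a)_{a\ne1,N+1}$ as lying in
$\langle e_1,\dots,e_{m-1}\rangle\subseteq\bbR^m$. Define $X$ by giving its
columns:
\[
v_a:=\begin{cases}u_a&\text{if }m<a<k,\\
u_a+u_{a+1}+\dots+u_N+e_m&\text{if }k\le a\le N.\end{cases}
\]
Then $X$ is tnn, since it is obtained from
$\left[\begin{smallmatrix}Y&0\\0&1\end{smallmatrix}\right]$ by adding columns to
their left neighbours, working from right to left, and then deleting the last
column.

Condition \eqref{span} holds for $a=1$, because $v_2,\dots,v_m,v_k$ span
$\bbR^m$. For $a>1$, we know that $u_a\in\langle u_b\mid a<b\le g(a)\rangle$.
Substitute $u_b=v_b-v_{b+1}$ for $k\le b\le N$, and $u_b=v_b$ for the other $b$.
The left side becomes $v_a$ or $v_a-v_{a+1}$, and $a+1\le f(a)$. The right side
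involves only $v_{a+1},\dots,v_{g(a)}$ and, if $k\le g(a)\le N$, also
$v_{g(a)+1}$; in that case $g(a)+1=f(a)$. This proves \eqref{span}.
\end{proof}

\begin{example}
Let $m=p=3$, and let $w$ take the values $1,4,3,2,6,5$ in this order, so that
$f$ takes the values $4,7,6,5,9,8$. The last stages of the construction are
\[
\begin{bmatrix}1\end{bmatrix},\quad
\begin{bmatrix}1&0\end{bmatrix},\quad
\begin{bmatrix}1&0\\0&1\end{bmatrix},\quad
\begin{bmatrix}0&1&0\\0&0&1\end{bmatrix},\quad
\begin{bmatrix}1&1&0\\1&1&1\\1&1&1\end{bmatrix}.
\]
The seven vanishing minors of the final matrix form the family $\mc(w)$ computed
at the end of \cite[Section 6]{GLL}.
\end{example}

\section{The four conditions as rank inequalities.}\label{sec:four}

This section is purely combinatorial. The following lemma deals with the sets
$L$ in Definition \ref{defM}.

\begin{lem}\label{transversal}
Let $P,A,B$ be finite sets of integers with $|A|=|B|=t$, and let
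$\sigma:P\to\bbZ$ be injective. The following are equivalent.

{\rm(a)} Some $L\subseteq P$ satisfies $L\le B$ and $\sigma(L)\le A$.

{\rm(b)} For all integers $a$ and $b$,
\begin{equation}\label{hall}
|A_{\le a}|+|B_{\le b}|-t\le|\{j\in P\mid j\le b,\ \sigma(j)\le a\}|.
\end{equation}

{\rm(c)} Inequality \eqref{hall} holds for all $a\in A$ and $b\in B$.
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b): Of the $t$ elements $j\in L$, at least $|B_{\le b}|$ have
$j\le b$ and at least $|A_{\le a}|$ have $\sigma(j)\le a$. The implication
(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): Use induction on $t$, the case $t=0$ being clear. Let
$a_0:=\min A$. The left side of \eqref{hall} is $1$ at $(a_0,\max B)$, so there
is a least $b_0\in B$ for which some $j_0\in P$ has $j_0\le b_0$ and
$\sigma(j_0)\le a_0$. Remove $j_0,a_0,b_0$ from $P,A,B$, and lower $t$ by one.
For the remaining $a\in A$ and $b\in B$, both sides of \eqref{hall} drop by one
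if $b>b_0$, and neither side changes if $b<b_0$. Adjoin $j_0$ to the set given
by the induction hypothesis.
\end{proof}

A \emph{window} is an interval of positions that contains a column of $X$ and
misses both copies of some $e_i$. Thus it carries a sequence of one of the
following four types, where the strings of $e$'s may be empty:
\[
\begin{array}{lll}
1.&e_{r-1},\dots,e_1,\ x_1,\dots,x_s&(r\in\onem,\ s\in\onep);\\
2.&x_s,\dots,x_p,\ e_m,\dots,e_{r+1}&(r\in\onem,\ s\in\onep);\\
3.&x_r,\dots,x_s&(1\le r\le s\le p);\\
4.&e_{r-1},\dots,e_1,\ x_1,\dots,x_p,\ e_m,\dots,e_{s+1}\quad&(1\le r\le s\le m).
\end{array}
\]
Given a minor $[I|\Lambda]$, \emph{mark} the positions of the columns $x_j$ with
$j\in\Lambda$, and both positions of each $e_i$ with $i\notin I$. Let $\mu(T)$
be the number of marked positions in $T$.

\begin{prop}\label{windows}
Let $w\in\Sc$. Then $[I|\Lambda]\in\mc(w)$ if and only if $\mu(T)>\rho_w(T)$ for
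some window $T$.
\end{prop}

\begin{proof}
We match each condition of Definition \ref{defM} with the windows of the same
type. Put $t:=|I|$, and let $j$ range over $\oneN$. Since $w(j)\le m+j$, the
arcs inside a window $T=\gc a+1,m+b\dc$ are those with $j\le b$ and $w(j)>a$.
Taking complements repeatedly in \eqref{rho} gives
\begin{align}
\rho_w(T)&=m-a+|\{j\le b\mid w(j)\le a\}|\label{r1}\\
&=m-|\{j>b\mid w(j)\le a\}|\label{r2}\\
&=b-p+|\{j>b\mid w(j)>a\}|.\label{r3}
\end{align}

\noindent$\bullet$ Type 1. Here $T=\gc a+1,m+b\dc$ with $a\in\onem$ and
$b\in\onep$. With $A:=\wom(I)$, we have
\[
\mu(T)=m-a+|A_{\le a}|+|\Lambda_{\le b}|-t.
\]
By \eqref{r1} and Lemma \ref{transversal}, $\mu(T)\le\rho_w(T)$ for all these
windows if and only if some $L\subseteq\oneN$ has $L\le\Lambda$ and
$w(L)\le\wom(I)$. Such an $L$ necessarily lies in $\onep\cap w^{-1}\onem$, and
the last inequality means that $I\le\wom w(L)$. So this is the negation of
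Condition 1.
\medskip

\noindent$\bullet$ Type 2. Here $T=\gc N-a+1,m+N-b\dc$ with $a\in\onep$ and
$b\in\onem$. With $A:=\wop(\Lambda)$ and $\sigma:=\woN w\woN$, we have, using
\eqref{r3},
\begin{align*}
\mu(T)&=m-b+|A_{\le a}|+|I_{\le b}|-t,\\
\rho_w(T)&=m-b+|\{j\le b\mid\sigma(j)\le a\}|.
\end{align*}
By Lemma \ref{transversal}, $\mu(T)\le\rho_w(T)$ for all these windows if and
only if some $L\subseteq\oneN$ has $L\le I$ and $\sigma(L)\le\wop(\Lambda)$.
Applying $\woN$ turns the last inequality into $m+\Lambda\le w\woN(L)$, and such
an $L$ necessarily lies in $\onem\cap\woN w^{-1}\gc m+1,N\dc$. So this is the
negation of Condition 2.
\medskip

\noindent$\bullet$ Type 3. Here $T=\gc m+r,m+s\dc$. By \eqref{rho}, the two
sides of the inequality in Condition 3 are $\mu(T)$ and $\rho_w(T)$.
\medskip

\noindent$\bullet$ Type 4. Here $T=\gc m+2-r,m+N-s\dc$ and
$\mu(T)=m-|\gc r,s\dc\setminus I|$. By \eqref{r2}, $\rho_w(T)=m-|Q|$, where
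\[
Q:=\{j>N-s\mid w(j)\le m+1-r\}=\woN\gc r,s\dc\cap w^{-1}\wom\gc r,s\dc;
\]
the second equality holds because $w(j)\ge j-p$. Thus $\mu(T)>\rho_w(T)$ if and
only if $|\gc r,s\dc\setminus I|<|Q|$. Subtracting both sides from $s-r+1$ gives
the inequality in Condition 4.
\end{proof}

\section{The admissible families.}

\begin{theo}\label{main}
The minors that vanish on an $m\times p$ tnn matrix $X$ are exactly those in
$\mc(w_X)$. The map $w\mapsto\mc(w)$ is a bijection from $\Sc$ onto the set of
admissible families.
\end{theo}

\begin{proof}
Let $u_1,\dots,u_N$ be the vectors $v_1,\dots,v_N$ with each $e_i$ in the first
$m$ positions replaced by $(-1)^{i-1}e_i$; this changes no spans. For a minor
$[I|\Lambda]$, let $J$ be the set of marked positions in $\oneN$. Each
$m$-element subset of $\oneN$ arises in this way from exactly one minor, and
repeated expansion along the first column gives
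\[
\Delta_J=[I|\Lambda](X).
\]
In particular, Lemma \ref{interval} applies to $u_1,\dots,u_N$. By Lemma
\ref{perm} and Proposition \ref{windows}, the first assertion says that
$\Delta_J=0$ if and only if $\mu(T)>\dim V_T$ for some window $T$.

If there is such a window, then its marked vectors are dependent. No window
contains both copies of an $e_i$, so these vectors form a subfamily of
$(v_a)_{a\in J}$, and $\Delta_J=0$. Conversely, if $\Delta_J=0$, then Lemma
\ref{interval} gives a cyclic interval $T'$ with $\dim V_{T'}<|J\cap T'|\le m$.
The vectors of $T'$ are dependent, so they include a column of $X$. They do not
span $\bbR^m$, so they omit some $e_i$. Cutting the circle at this $e_i$
identifies $T'$ with a window $T$, and $\mu(T)=|J\cap T'|>\dim V_T$.

Hence the admissible families are the families $\mc(w_X)$ with $X$ tnn, and by
Lemma \ref{exist} every $w\in\Sc$ occurs as such a $w_X$. Finally, the vanishing
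minors of $X$ determine which subfamilies of its list are bases. They therefore
determine every $\dim V_T$, and so also $w_X$. Thus distinct permutations give
distinct families.
\end{proof}

\section{Consequences for symplectic leaves.}\label{sec:leaves}

Give the space $\mc_{m,p}(\bbC)$ of complex $m\times p$ matrices its standard
Poisson structure, for which the coordinate functions satisfy
\[
\{Y_{i,\alpha},Y_{k,\gamma}\}
=\bigl(\operatorname{sign}(k-i)+\operatorname{sign}(\gamma-\alpha)\bigr)
Y_{i,\gamma}Y_{k,\alpha}.
\]
The torus $\hc=(\bbC^\times)^N$ acts by scaling rows and columns, and the
\emph{$\hc$-orbit} of a symplectic leaf is the union of its translates. Let
$B^+$ and $B^-$ be the groups of upper and lower triangular matrices in
$GL_N(\bbC)$, and identify $w\in S_N$ with the matrix $(\delta_{i,w(j)})$. By
\cite[Theorem 3.9 and Lemma 3.12]{BGY}, the $\hc$-orbits of symplectic leaves,
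which partition $\mc_{m,p}(\bbC)$, are the sets
\[
\pc_{\woN w}=\left\{X\ \middle|\
\begin{bmatrix}\wop&0\\X&\wom\end{bmatrix}\in B^+\woN wB^+\right\}
\qquad(w\in\Sc).
\]

\begin{theo}
Let $w\in\Sc$. Then $\pc_{\woN w}=\{X\in\mc_{m,p}(\bbC)\mid w_X=w\}$. The tnn
matrices in $\pc_{\woN w}$ form the cell $S_{\mc(w)}$, and the minors that
vanish identically on $\pc_{\woN w}$, or equivalently on its closure, are
exactly those in $\mc(w)$.
\end{theo}

\begin{proof}
Let $X\in\pc_{\woN w}$. Multiplying on the left by $\woN$ gives
\[
Z:=\begin{bmatrix}\wom X&I_m\\I_p&0\end{bmatrix}\in B^-wB^+,
\]
so each upper left submatrix of $Z$ has the same nullity as the corresponding
submatrix of $w$. A linear relation $\sum c_iv_i=0$ on the list of $X$ is
determined by the column vector $y$ with entries $c_{m+1},\dots,c_{m+N}$, which
is arbitrary, and then $(Zy)_i=\pm c_i$ for all $i\in\oneN$. Hence the kernel of
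the upper left $a\times b$ submatrix of $Z$ is isomorphic to the space of
relations among $v_{a+1},\dots,v_{m+b}$. By Lemma \ref{perm}, this space has
dimension $|\{j\le b\mid w_X(j)>a\}|$. So
\[
|\{j\le b\mid w(j)>a\}|=|\{j\le b\mid w_X(j)>a\}|\qquad\text{for all }a,b\in\oneN,
\]
and $w=w_X$. As the orbits partition $\mc_{m,p}(\bbC)$, the first assertion
follows, and the second then follows from Theorem \ref{main}.

The proof that the minors in $\mc(w_X)$ vanish on $X$ made no use of positivity
and is valid over $\bbC$. Thus all minors in $\mc(w)$ vanish on $\pc_{\woN w}$.
No other minor does, since $\pc_{\woN w}$ contains the nonempty cell
$S_{\mc(w)}$.
\end{proof}

\end{document}
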